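# ON TENSOR NORMS AND DUAL FUNCTION MODULES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha$ be a tensor norm. We show that the Banach modules whose action is contractive for $\alpha$ coincide with the function modules if and only if $\alpha(e_1\otimes e_1+s\,e_2\otimes e_2)=1+o(s)$ in $\ell_1^2\otimes\ell_2^2$. This is the optimal form of a theorem of Blecher and Le Merdy, who treated the norms $g_q$. We then prove a $w^*$-version of their theorem under a separability assumption. In particular, a function algebra with a separable predual is a $w^*$-closed subalgebra of $L_\infty[0,1]$. Finally we construct a function algebra with a predual of density $\aleph_1$ which is not isomorphic to a $w^*$-closed subalgebra of any $L_\infty$-space. The last two results settle a problem of the same authors.

## 1 - Introduction.

Let $K$ be a compact space and let $\theta\colon A\to C(K)$ be a contractive unital homomorphism on a unital Banach algebra. Every closed subspace of $C(K)$ which is invariant under $\theta(A)$ is a left Banach $A$-module. A left Banach $A$-module $X$ is called a *function module* if it arises in this way, that is, if for some such $K$ and $\theta$ there is a linear isometry $J\colon X\to C(K)$ with

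$$J(a\cdot x)=\theta(a)J(x),\qquad a\in A,\ x\in X. \tag{1.1}$$

Blecher and Le Merdy proved in [BL, Theorem 2.2] that $X$ is a function module if and only if the action $A\otimes X\to X$ is contractive for one of the tensor norms $g_q$, $1<q\le\infty$ (see also [Bl1, Section 2]). Dually, for some $p<\infty$, all the operators

$$u_\phi\colon X\to A^*,\qquad \langle u_\phi(x),a\rangle=\phi(a\cdot x),\qquad \phi\in X^*,\ \|\phi\|\le1, \tag{1.2}$$

must have $p$-summing norm at most 1. Their theorem extends Tonge's characterization of function algebras [T], which itself builds on work of Kaijser [K] and Drury. Its proof depends on the Pietsch factorization theorem.

In Section 2 we determine all the tensor norms for which this theorem is true. The answer depends only on the behaviour of the norm near one point of $\ell_1^2\otimes\ell_2^2$ (Theorems 2.3 and 2.4). As an illustration, $p$-summing norms may be replaced by $(r,p)$-summing norms, in the theorems of both [BL] and [T], exactly when $1/p-1/r<1/2$ (Corollary 2.5). The Pietsch theorem is not available in this generality. We use instead the points where an inscribed ellipsoid touches the unit sphere.

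Sections 3 and 4 concern dual spaces. By results of Le Merdy [L] and Blecher [Bl2], a function algebra which is a dual space can be represented as a $w^*$-closed algebra of operators on a Hilbert space. These operators need not generate a commutative von Neumann algebra. It is asked in [BL, Remark 3.3], as the first step towards a theory of dual function modules, whether such an algebra always has a $w^*$-continuous isometric unital homomorphism into an $L_\infty$-space. We know of no earlier answer.

In Section 3 we obtain a $w^*$-continuous form of (1.1) under any one of three separability assumptions (Theorem 3.1). It gives a positive answer for all $w^*$-separable algebras, and a commutative version of the representation theorem for normal dual operator bimodules [BL, Theorem 3.1]. In Section 4 we show that the answer is negative in general, even if one is allowed to change the predual (Theorem 4.1).

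Throughout, Banach spaces are complex and nonzero, ${\rm Ball}(X)$ is the closed unit ball of $X$, and preduals are isometric preduals. Units have norm 1, and Banach modules satisfy $1\cdot x=x$ and $\|a\cdot x\|\le\|a\|\|x\|$. A *function algebra* is a Banach algebra isometrically isomorphic to a unital subalgebra of some $C(K)$. An *$L_\infty$-space* is a commutative von Neumann algebra. Background on tensor norms and summing operators is in [DF] and [DJT].

## 2 - The tensor norms which characterize function modules.

By a *tensor norm* we mean a rule $\alpha$ which assigns to each pair of Banach spaces $Y,X$ a norm on $Y\otimes X$, lying between the injective norm $\vee$ and the projective norm $\wedge$, in such a way that $v\otimes w$ is contractive whenever $v$ and $w$ are. As in [BL], a left Banach $A$-module $X$ is an *$\alpha$-module* if the action $m\colon A\otimes X\to X$ is contractive for $\alpha$.

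For $s\ge0$ let
$$z_s=e_1\otimes e_1+s\,e_2\otimes e_2\in\ell_1^2\otimes\ell_2^2 .$$
Its injective norm is $(1+s^2)^{1/2}$ and its projective norm is $1+s$. Since $s\mapsto\alpha(z_s)$ is convex, the limit

$$\tau(\alpha)=\lim_{s\downarrow0}\frac{\alpha(z_s)-1}{s}\in[0,1] \tag{2.1}$$

exists, and $\alpha(z_s)\ge1+\tau(\alpha)s$. By homogeneity and continuity,

$$\alpha(\lambda\,e_1\otimes e_1+\mu\,e_2\otimes e_2)\ge\lambda+\tau(\alpha)\mu,\qquad \lambda,\mu\ge0. \tag{2.2}$$

Let $E_X$ be the set of extreme points of ${\rm Ball}(X^*)$, with the $w^*$-topology, and let $j_X\colon X\to C_b(E_X)$ be the canonical isometry. An operator $T\in B(X)$ is a *multiplier* if for every $\phi\in E_X$ there is a scalar $f_T(\phi)$ with $\phi\circ T=f_T(\phi)\phi$ (see [B]). In that case $|f_T|\le\|T\|$. Also $f_T$ is continuous, because it equals $\phi(Tx)/\phi(x)$ on the open set where $\phi(x)\neq0$. Thus the multipliers form a unital algebra ${\rm Mult}(X)$, and $T\mapsto f_T$ is a contractive unital homomorphism into $C_b(E_X)$ such that

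$$j_X(Tx)=f_T\,j_X(x),\qquad x\in X. \tag{2.3}$$

**Definition 2.1.** A *contact triple* of $X$ is a triple $(\phi,x,y)\in{\rm Ball}(X^*)\times X\times X$ such that $\phi(x)=1$ and
$$\|\lambda x+\mu y\|^2\le|\lambda|^2+|\mu|^2,\qquad\lambda,\mu\in\mathbb C.$$

The last condition says that $|\psi(x)|^2+|\psi(y)|^2\le1$ for all $\psi\in{\rm Ball}(X^*)$. In particular $\phi(y)=0$.

The following lemma may be regarded as an infinitesimal form, for Banach spaces, of the column criterion for multipliers of Blecher, Effros and Zarikian [BEZ]. The use of Euclidean contact points recalls Straszewicz's proof of the density of exposed points, and the identity (2.4) is the one used in [BL].

**Lemma 2.2.** For $T\in B(X)$, the following are equivalent.

(i) $T$ is a multiplier.

(ii) $\|x+sTy\|^2\le1+|s|^2\|T\|^2$ for every contact triple $(\phi,x,y)$ and every $s\in\mathbb C$.

(iii) $\phi(Ty)=0$ for every contact triple $(\phi,x,y)$.

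**Proof.** Assume (i). For $\psi\in E_X$ we have $|\psi(x+sTy)|\le|\psi(x)|+|s|\|T\||\psi(y)|$, so (ii) follows from the Cauchy-Schwarz inequality. If (ii) holds, then $|1+s\phi(Ty)|^2\le1+|s|^2\|T\|^2$ for all $s\in\mathbb C$, which forces (iii).

Now assume (iii). Let $\Sigma$ be the set of all $\phi\in{\rm Ball}(X^*)$ such that

$$\phi(Tx')\phi(x'')=\phi(Tx'')\phi(x') \tag{2.4}$$

for all $x',x''\in X$. This set is $w^*$-compact and invariant under unimodular scalars. We claim that for every unit vector $x_0\in X$ there is $\phi\in\Sigma$ with $|\phi(x_0)|=1$.

Let $F\subset X$ be a finite dimensional subspace containing $x_0$, and let $\delta>0$. Choose a basis $x_0,x_1,\dots,x_n$ of $F$ with $\sum_{k\ge1}\|x_k\|^2\le\delta$. Let $w\colon\ell_2^{n+1}\to F$ send the canonical basis to this one, and put $c=\|w\|\ge1$. Pick a unit vector $\xi$ with $\|w\xi\|=c$, and then $\phi\in{\rm Ball}(X^*)$ with $\phi(w\xi)=c$. The functional $\phi\circ w$ has norm at most $c$ and takes the value $c$ at $\xi$. Hence

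$$\phi(w\eta)=c\,\langle\eta,\xi\rangle,\qquad\eta\in\ell_2^{n+1}. \tag{2.5}$$

It follows that $\sum_{k\ge0}|\phi(x_k)|^2=c^2\ge1$, so $|\phi(x_0)|^2\ge1-\delta$.

If $\eta$ is a unit vector orthogonal to $\xi$, then $(\phi,w\xi/c,w\eta/c)$ is a contact triple, and so $\phi(Tw\eta)=0$. By (2.5), this means that $\phi\circ T$ vanishes on $F\cap\ker\phi$. Therefore (2.4) holds for all $x',x''\in F$. As $F$ increases and $\delta\to0$, any $w^*$-cluster point of these functionals $\phi$ proves the claim.

By the claim and the Hahn-Banach theorem, ${\rm Ball}(X^*)$ is the $w^*$-closed convex hull of $\Sigma$. Milman's converse to the Krein-Milman theorem gives $E_X\subset\Sigma$. For $\phi\neq0$, the identity (2.4) says that $\phi\circ T$ is a multiple of $\phi$. This proves (i). $\quad\diamondsuit$

**Theorem 2.3.** For a left Banach module $X$ over a unital Banach algebra $A$, the following are equivalent.

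(i) $X$ is a function module.

(ii) $X$ is an $\alpha$-module for every tensor norm $\alpha$.

(iii) $X$ is an $\alpha$-module for some tensor norm $\alpha$ with $\tau(\alpha)=0$.

(iv) $\phi(a\cdot y)=0$ for every $a\in A$ and every contact triple $(\phi,x,y)$ of $X$.

(v) The identity (1.1) holds with $J=j_X$ and a contractive unital homomorphism $\theta\colon A\to C_b(E_X)$.

**Proof.** Assume (1.1). For $t\in K$ we have $J(\sum_k a_k\cdot x_k)(t)=\sum_k\theta(a_k)(t)\,J(x_k)(t)$, and the modulus of this sum is at most the injective norm of $\sum_k a_k\otimes x_k$. So (i) implies (ii). Since $\tau(\vee)=0$, (ii) implies (iii).

Assume (iii), let $(\phi,x,y)$ be a contact triple, and let $a\in{\rm Ball}(A)$. Define contractions $v\colon\ell_1^2\to A$ and $w\colon\ell_2^2\to X$ by $ve_1=1$, $ve_2=a$, $we_1=x$, $we_2=y$. For $s>0$,
$$1+s\,{\rm Re}\,\phi(a\cdot y)\le\|x+s\,a\cdot y\|=\|m((v\otimes w)z_s)\|\le\alpha(z_s)=1+o(s).$$
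Thus ${\rm Re}\,\phi(a\cdot y)\le0$ for all $a\in{\rm Ball}(A)$, which gives (iv).

If (iv) holds, each operator $L(a)\colon x\mapsto a\cdot x$ is a multiplier by Lemma 2.2. By (2.3), we obtain (v) with $\theta(a)=f_{L(a)}$. Finally (v) implies (i), because $C_b(E_X)$ is a commutative unital $C^*$-algebra. $\quad\diamondsuit$

The condition on $\alpha$ in (iii) cannot be weakened.

**Theorem 2.4.** For a tensor norm $\alpha$, the following are equivalent.

(i) $\tau(\alpha)=0$.

(ii) Over every unital Banach algebra, the left $\alpha$-modules are exactly the function modules.

(iii) Every two-dimensional left $\alpha$-module over a two-dimensional unital Banach algebra is a function module.

**Proof.** In view of Theorem 2.3, it suffices to disprove (iii) when $\tau=\tau(\alpha)>0$. We first show that

$$\alpha(e_1\otimes x+e_2\otimes y)\ge\|x\|+\frac\tau2\|y\|,\qquad x,y\in\ell_2^2, \tag{2.6}$$

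the norm being computed in $\ell_1^2\otimes\ell_2^2$.

After applying a unitary to the second factor, we may assume that $x=\|x\|e_1$ and $y=y_1e_1+y_2e_2$ with $y_2\ge0$. Choose a unimodular $\omega$ with $\omega y_1=|y_1|$. Apply to the first factor the contraction of $\ell_1^2$ which fixes $e_1$ and sends $e_2$ to $(\omega e_1+e_2)/2$. Then apply the contraction $({\rm Id}+U\otimes U)/2$, where $U={\rm diag}(1,-1)$, which deletes the off-diagonal terms. The result is
$$\Bigl(\|x\|+\frac{|y_1|}2\Bigr)e_1\otimes e_1+\frac{y_2}2\,e_2\otimes e_2 .$$
So (2.6) follows from (2.2).

Let $A$ be the Banach algebra $\ell_1^2$ with unit $e_1$ and $e_2^2=0$. Let $e_2$ act on $X=\ell_2^2$ by an operator $N$ with $N^2=0$ and $\|N\|=\tau/2$. Then $m(e_1\otimes x+e_2\otimes y)=x+Ny$, so $X$ is an $\alpha$-module by (2.6). Every homomorphism from $A$ to a $C(K)$-space kills $e_2$, whereas $N\ne0$. Hence $X$ is not a function module. $\quad\diamondsuit$

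Let $1\le p\le r<\infty$. Call a left Banach $A$-module $X$ *$(r,p)$-summing* if the operators (1.2) all have $(r,p)$-summing norm at most 1. Explicitly,

$$\Bigl(\sum_j|\phi(a_j\cdot x_j)|^r\Bigr)^{1/r}\le w_p((x_j)):=\sup_{\psi\in{\rm Ball}(X^*)}\Bigl(\sum_j|\psi(x_j)|^p\Bigr)^{1/p} \tag{2.7}$$

for $\phi\in{\rm Ball}(X^*)$ and all finite families $a_j\in{\rm Ball}(A)$, $x_j\in X$. The theorems of [BL] and [T] correspond to the case $r=p$ of the next statement.

**Corollary 2.5.** For $1\le p\le r<\infty$, the following are equivalent.

(i) $1/p-1/r<1/2$.

(ii) Every $(r,p)$-summing module is a function module.

(iii) Every unital Banach algebra which is an $(r,p)$-summing module over itself is a function algebra.

**Proof.** Assume (i), and choose $k$ with $r<k<\infty$ and $1/p\le1/k+1/2$. Let $(\phi,x,y)$ be a contact triple of an $(r,p)$-summing module. Hölder's inequality gives $w_p(x,sy)\le(1+s^k)^{1/k}$ for $s>0$. By (2.7), for $a\in{\rm Ball}(A)$,
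$$1+s^r|\phi(a\cdot y)|^r\le(1+s^k)^{r/k}=1+o(s^r).$$
So $\phi(a\cdot y)=0$, and Theorem 2.3 gives (ii).

If (1.1) holds with $X=A$, then $J(a)=\theta(a)J(1)$, so $\theta$ is isometric. Thus (ii) implies (iii).

Suppose now that (i) fails, and define $k\le r$ by $1/k=1/p-1/2$. We check (2.7) for $X=A=M_2$, which is not a function algebra. Write $\phi=\langle\pi(\cdot)\xi,\eta\rangle$, where $\pi$ is a $*$-representation and $\|\xi\|,\|\eta\|\le1$. With $h_j=\pi(x_j)\xi$ we have $|\phi(a_jx_j)|\le\|h_j\|$. Let $p'$ be the conjugate exponent of $p$. For any scalars $\lambda_j$, averaging over signs gives
$$\Bigl(\sum_j|\lambda_j|^2\|h_j\|^2\Bigr)^{1/2}\le\max_\pm\Bigl\|\sum_j\pm\lambda_jx_j\Bigr\|\le\|(\lambda_j)\|_{p'}\,w_p((x_j)).$$
Since $1/2=1/p'+1/k$, it follows that $(\sum_j\|h_j\|^k)^{1/k}\le w_p((x_j))$. As $k\le r$, we obtain (2.7). $\quad\diamondsuit$

**Examples 2.6.**

**(1)** Recall that $g_q(z)=\inf\|(\|a_j\|)\|_q\,w_{q'}((x_j))$, the infimum being taken over all representations $z=\sum a_j\otimes x_j$. For $1<q\le2$ this gives $g_q(z_s)\le(1+s^q)^{1/q}$, and $g_q\le g_2$ for $q\ge2$. So $\tau(g_q)=0$ for all $q>1$, and Theorem 2.3 contains [BL, Theorem 2.2]. By dominated convergence, $\tau$ also vanishes on norms such as $\sum_{n\ge1}2^{-n}g_{1+1/n}$.

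**(2)** None of the transposed norms $d_q$ characterizes *left* function modules. Indeed, for $\lambda,\mu\ge0$, Jensen's inequality applied to the vector $(\lambda+\mu\cos t,\mu|\sin t|)\in\ell_2^2$ gives
$$\Bigl(\lambda^2+\frac4{\pi^2}\mu^2\Bigr)^{1/2}\le\frac1{2\pi}\int_0^{2\pi}|\lambda+\mu e^{it}|\,dt .$$
Hence ${\rm diag}(1,2/\pi)\colon\ell_1^2\to\ell_2^2$ has $p$-summing norm 1 for every $p$. It therefore defines a contractive functional on $\ell_1^2\otimes_{d_q}\ell_2^2$, and evaluating at $z_s$ gives $\tau(d_q)\ge2/\pi$.

**(3)** Suppose that the operators (1.2) have Gaussian summing norm at most 1. Let $\gamma_1,\gamma_2$ be independent standard Gaussian variables, let $(\phi,x,y)$ be a contact triple, and let $a\in{\rm Ball}(A)$. Evaluating $u_\phi(\gamma_1x+\gamma_2y)$ at $1$ and at $a$ gives
$$\mathbb E\max\bigl\{|\gamma_1|^2,\ |\gamma_1\phi(a\cdot x)+\gamma_2\phi(a\cdot y)|^2\bigr\}\le1=\mathbb E|\gamma_1|^2 .$$
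This forces $\phi(a\cdot y)=0$, so $X$ is a function module.

**Remark 2.7.** If $\tau(\alpha)=0$, a unital Banach algebra whose product is contractive for $\alpha$ is a function algebra, by Theorem 2.3. The module constructed in Theorem 2.4 is not an algebra acting on itself, and we do not claim that $\tau(\alpha)=0$ is necessary for this special case.

## 3 - A representation theorem for dual function modules.

Let $X=Y^*$ be a dual Banach space. We give $B(X)$ its $w^*$-topology as the dual of $X\otimes_\wedge Y$. On bounded sets this is the topology of pointwise $w^*$-convergence.

We shall use the following theorem of Blecher and Magajna [BM, Corollary 4.2]: *every multiplier of a dual Banach space is $w^*$-continuous.* In particular, the product of a function algebra is separately $w^*$-continuous with respect to any predual, a fact first proved in [Bl2].

An action of $A$ on $X$ will be called *normal* if $A$ is a dual space and $a\mapsto a\cdot x$ is $w^*$-continuous for each $x\in X$. The associated homomorphism $L\colon A\to B(X)$ is then $w^*$-continuous.

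**Theorem 3.1.** Let $X=Y^*$ be a function module over a unital Banach algebra $A$. Assume one of the following.

(a) $Y$ is separable.

(b) $A$ is separable.

(c) The action is normal and $A$ is $w^*$-separable.

Then there are an $L_\infty$-space $M$, a $w^*$-continuous isometry $J\colon X\to M$ and a contractive unital homomorphism $\theta\colon A\to M$ satisfying (1.1), with $\theta$ being $w^*$-continuous if the action is normal. In case (a) one can take $M=L_\infty[0,1]$, and choose $J$ independently of $A$ and of the action.

We need two lemmas, in which we fix a sequence $(T_k)_{k\ge1}$ of multipliers of $X$ of norm at most 1. Write $T_k=S_k^*$ with $S_k\in B(Y)$. For $n\ge1$, let $W_n$ be the set of all $y\in{\rm Ball}(Y)$ for which there are scalars $\lambda_1,\dots,\lambda_n$ of modulus at most 1 with
$$\|S_ky-\lambda_ky\|\le1/n,\qquad1\le k\le n .$$

**Lemma 3.2.** For every $n$, the convex hull of $W_n$ is norm dense in ${\rm Ball}(Y)$.

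**Proof.** Let $x\in X$, and choose $\phi\in E_X$ with $\phi(x)=\|x\|$. Then $\phi\circ T_k=\lambda_k\phi$ with $|\lambda_k|\le1$. By Goldstine's theorem there is a net $(y_t)$ in ${\rm Ball}(Y)$ which converges to $\phi$ pointwise on $X$. The net
$$\bigl(S_1y_t-\lambda_1y_t,\ \dots,\ S_ny_t-\lambda_ny_t,\ \langle x,y_t\rangle-\|x\|\bigr)$$
tends weakly to 0 in $Y^n\oplus\mathbb C$. By Mazur's theorem it has convex combinations of arbitrarily small norm. Hence $\sup_{y\in W_n}{\rm Re}\langle x,y\rangle=\|x\|$, and the Hahn-Banach theorem finishes the proof. $\quad\diamondsuit$

We now iterate Lemma 3.2. Building an approximate martingale from successive convex decompositions is a standard device in the study of the Radon-Nikodym property (see [DU, Chapter V], and compare [E]).

**Lemma 3.3.** Let $y_0\in{\rm Ball}(Y)$ and $\varepsilon>0$. There are a contraction $V\colon L_1[0,1]\to Y$ and functions $\lambda_k\in{\rm Ball}(L_\infty[0,1])$ such that $\|V1-y_0\|\le\varepsilon$ and
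$$V^*(T_kx)=\lambda_kV^*(x),\qquad x\in X,\ k\ge1 .$$

**Proof.** We construct successively finer finite partitions $\mathcal P_n$ of $[0,1)$ into intervals of length at most $2^{-n}$, and functions $f_n\colon[0,1)\to{\rm Ball}(Y)$ which are constant on the intervals of $\mathcal P_n$.

Start with the trivial partition and $f_0=y_0$. Given $\Delta\in\mathcal P_{n-1}$, approximate the value of $f_{n-1}$ on $\Delta$ within $\varepsilon2^{-n}$ by a convex combination of elements of $W_n$. Divide $\Delta$ in the corresponding proportions, and let $f_n$ take these elements as its values on the pieces. Then subdivide further to make the intervals short enough. In this way $f_n$ takes its values in $W_n$, and

$$d_n=\mathbb E(f_n\mid\mathcal P_{n-1})-f_{n-1}\quad\text{satisfies}\quad\|d_n\|_\infty\le\varepsilon2^{-n}. \tag{3.1}$$

Define contractions $V_n\colon L_1[0,1]\to Y$ by $V_nh=\int hf_n$. If $h$ is constant on the intervals of $\mathcal P_m$ and $n>m$, then $\|V_nh-V_{n-1}h\|\le\varepsilon2^{-n}\|h\|_1$ by (3.1). Such functions $h$ are dense in $L_1$. So $(V_n)$ converges pointwise in norm to a contraction $V$, and $\|V1-y_0\|\le\varepsilon$.

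Let $x\in X$. The functions $V_n^*x=\langle x,f_n(\cdot)\rangle$ converge to $V^*x$ in the $w^*$-topology. Moreover $\langle x,f_n-d_1-\dots-d_n\rangle$ is a bounded scalar martingale, and $\sum d_n$ converges uniformly. Hence $V_n^*x\to V^*x$ in the norm of $L_2$.

Since $f_n$ takes its values in $W_n$, for $n\ge k$ there is a step function $\lambda_{k,n}$, independent of $x$, such that $|\lambda_{k,n}|\le1$ and
$$|V_n^*(T_kx)-\lambda_{k,n}V_n^*x|\le\|x\|/n .$$
It follows that $\lambda_{k,n}V^*x\to V^*(T_kx)$ in $L_2$. We take for $\lambda_k$ any $w^*$-cluster point of $(\lambda_{k,n})_n$. $\quad\diamondsuit$

**Proof of Theorem 3.1.** The sequence $(T_k)$ will be specified at the end. Apply Lemma 3.3 to every $y_0$ in a dense subset $\Gamma$ of ${\rm Ball}(Y)$ and to every $\varepsilon=1/n$. The direct sum of the resulting maps $V^*$ is a $w^*$-continuous contraction $J$ from $X$ into an $\ell_\infty$-sum $M$ of copies of $L_\infty[0,1]$. It is an isometry, since $\|J(x)\|\ge|\langle x,y_0\rangle|-\|x\|/n$ for all $y_0\in\Gamma$ and all $n$.

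Cutting $M$ down by the supremum of the supports of the functions $J(x)$, we may assume that

$$f\in M,\quad fJ(X)=\{0\}\quad\Longrightarrow\quad f=0. \tag{3.2}$$

Let $\mathcal M$ be the set of all $T\in B(X)$ for which there is $\Theta(T)\in M$ with $J(Tx)=\Theta(T)J(x)$ for all $x\in X$. It is a unital algebra containing every $T_k$. By (3.2), $\Theta(T)$ is unique and $\Theta$ is a unital homomorphism. The inequalities $|\Theta(T)|^n|J(x)|\le\|T\|^n\|x\|$ show that each $J(x)$ vanishes where $|\Theta(T)|>\|T\|$. So $\Theta$ is contractive, again by (3.2).

Suppose that a bounded net $(R_t)$ in $\mathcal M$ converges to $R$ in the $w^*$-topology of $B(X)$. Every $w^*$-cluster point $f$ of $(\Theta(R_t))$ satisfies $J(Rx)=fJ(x)$ for all $x$. Hence $R\in\mathcal M$ and $\Theta(R_t)\to\Theta(R)$. By the Krein-Smulian theorem, $\mathcal M$ is $w^*$-closed and $\Theta$ is $w^*$-continuous.

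It remains to choose $(T_k)$ so that $L(A)\subset\mathcal M$, for then $\theta=\Theta\circ L$ has the required properties. Recall that $L(A)\subset{\rm Mult}(X)$ by Theorem 2.3. In case (b) or (c), take $T_k=L(a_k)/(1+\|a_k\|)$, where $(a_k)$ is norm dense or $w^*$-dense in $A$ respectively.

In case (a), let $\mathcal U$ be the unit ball of ${\rm Mult}(X)$. By Lemma 2.2, its elements satisfy $\|x+sTy\|^2\le1+|s|^2$ for all contact triples $(\phi,x,y)$ and all $s\in\mathbb C$. This inequality passes to $w^*$-limits and implies $\phi(Ty)=0$. So $\mathcal U$ is $w^*$-compact, by Lemma 2.2 again.

Let $(x_j)$ be $w^*$-dense in $X$ and let $(y_l)$ be norm dense in $Y$. Since multipliers are $w^*$-continuous, the functions $T\mapsto\langle Tx_j,y_l\rangle$ separate the points of $\mathcal U$. Thus $\mathcal U$ is metrizable, and we let $(T_k)$ be a $w^*$-dense sequence in it. Then $\mathcal M$ contains all of ${\rm Mult}(X)$, and $J$ does not depend on the action. If $\Gamma$ is chosen countable, then $M$ is $L_\infty$ of a non-null Borel subset of the line, which is isomorphic to $L_\infty[0,1]$. $\quad\diamondsuit$

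**Corollary 3.4.** Let $A$ be a function algebra which is a $w^*$-separable dual space. Then there is a $w^*$-continuous isometric unital homomorphism $\theta$ from $A$ onto a $w^*$-closed subalgebra of an $L_\infty$-space. If the predual of $A$ is separable, this space can be taken to be $L_\infty[0,1]$.

**Proof.** The action of $A$ on itself is normal, so Theorem 3.1 applies. Since $J(a)=\theta(a)J(1)$, the map $\theta$ is isometric. Its range is $w^*$-closed by the Krein-Smulian theorem. $\quad\diamondsuit$

In the terminology of [BL, Section 3], we also obtain the $w^*$-version of [BL, Corollary 2.10].

**Corollary 3.5.** Let $A$ and $B$ be function algebras which are $w^*$-separable dual spaces. Let $X$ be a dual Banach space such that $MIN(X)$ is a normal dual operator $A$-$B$-bimodule. Then there are an $L_\infty$-space $M$, a $w^*$-continuous isometry $J\colon X\to M$, and $w^*$-continuous isometric unital homomorphisms $\pi_1\colon A\to M$ and $\pi_2\colon B\to M$, such that
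$$J(a\cdot x\cdot b)=\pi_1(a)J(x)\pi_2(b),\qquad a\in A,\ x\in X,\ b\in B .$$

**Proof.** By [BL, Corollary 2.8], both algebras act on $X$ by multipliers. Run the proof of Theorem 3.1 with a sequence $(T_k)$ coming from $w^*$-dense sequences of both $A$ and $B$. This gives $w^*$-continuous maps $J_0,\theta_1,\theta_2$ into one $L_\infty$-space $M_0$, with $J_0(a\cdot x\cdot b)=\theta_1(a)J_0(x)\theta_2(b)$.

Let $\rho_1\colon A\to M_1$ and $\rho_2\colon B\to M_2$ be given by Corollary 3.4. Put $M=M_0\oplus(M_1\overline\otimes M_2)$ and
$$J(x)=J_0(x)\oplus0,\qquad\pi_1(a)=\theta_1(a)\oplus(\rho_1(a)\otimes1),\qquad\pi_2(b)=\theta_2(b)\oplus(1\otimes\rho_2(b)).$$
These maps have the stated properties. $\quad\diamondsuit$

## 4 - A dual function algebra with no normal commutative representation.

We now show that the results of Section 3 fail at the first uncountable cardinal.

**Theorem 4.1.** There is a function algebra $A$ with the following properties.

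(1) $A$ is the dual of a Banach space of density $\aleph_1$.

(2) For any choice of a predual of $A$, every $w^*$-continuous homomorphism from $A$ into an $L_\infty$-space is zero.

(3) $A$ is not isomorphic, even algebraically, to a $w^*$-closed subalgebra of an $L_\infty$-space.

It is known that a $w^*$-continuous state on a $w^*$-closed algebra need not extend to a normal state of the surrounding von Neumann algebra (see [BFZ]). We exploit this phenomenon by taking an uncountable tensor power of a suitable algebra $R$ with respect to a state $\varphi$, in the manner of von Neumann's incomplete tensor products.

Let $r_n=1-2^{-n}$ and $D=\{(n,z):n\ge1,\ |z|<r_n\}$. Let $R$ consist of those $f\in\ell_\infty(D)$ for which each $f_n=f(n,\cdot)$ is holomorphic and
$$f_n(0)=f_1(0),\qquad f_n'(0)=f_1'(0),\qquad n\ge1 .$$
By the theorems of Montel and Krein-Smulian, $R$ is a $w^*$-closed unital subalgebra of $\ell_\infty(D)$, and
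$$\varphi(f)=f_1(0)+\tfrac12f_1'(0)$$
is a $w^*$-continuous functional on it. So there is $\nu\in\ell_1(D)$ with $\varphi(f)=\sum_t\nu(t)f(t)$ for all $f\in R$. If $0<\rho<1$ and $r_n>\rho$, then
$$f_1(0)+\frac\rho2f_1'(0)=\frac1{2\pi}\int_0^{2\pi}f_n(\rho e^{it})(1+\cos t)\,dt .$$
Letting $\rho\to1$, we see that $\|\varphi\|=\varphi(1)=1$.

Let $I$ be a set of cardinality $\aleph_1$. For a finite set $F\subset I$, let $R_F$ be the algebra of bounded functions on $D^I$ which depend only on the coordinates in $F$, and which belong to $R$ in each coordinate when the others are fixed. We may regard $R_F$ as a $w^*$-closed subalgebra of $\ell_\infty(D^F)$. Let $A_0\subset\ell_\infty(D^I)$ be the norm closure of $\bigcup_FR_F$.

For $j\in I$, let $Q_j$ be the operation of applying $\varphi$ in the $j$-th coordinate. It is unital and contractive, and $Q_j(fg)=fQ_j(g)$ if $f$ does not depend on that coordinate. Writing $\varphi$ as a sum against $\nu$ shows that $Q_j$ maps $R_F$ into $R_{F\setminus\{j\}}$, and that the $Q_j$ commute. Applying all the $Q_j$ with $j\notin F$ therefore defines a contractive unital projection $P_F\colon A_0\to R_F$.

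For $t\in D^F$, define a state of $A_0$ by
$$\psi_{F,t}(f)=(P_Ff)(t).$$
We write $\Phi$ for the state corresponding to $F=\emptyset$. Let $Y\subset A_0^*$ be the closed linear span of all the $\psi_{F,t}$, and put
$$A=Y^*=A_0^{**}/Y^\perp .$$

**Lemma 4.2.** The space $Y$ has density at most $\aleph_1$, and $Y^\perp$ is an ideal of $A_0^{**}$. The quotient $A$ is a function algebra, which contains $A_0$ as a unital subalgebra.

**Proof.** Let $Y_F$ be the closed span of $\{\psi_{F,t}:t\in D^F\}$. Since $P_F$ is a contractive projection, $P_F^*$ identifies the predual $\ell_1(D^F)/(R_F)_\perp$ of $R_F$ isometrically with $Y_F$. So ${\rm Ball}(Y_F)$ is the closed absolutely convex hull of the $\psi_{F,t}$. Also $Y_F$ is separable, because countably many point evaluations separate the elements of $R_F$.

If $F\subset G$, then
$$\psi_{F,t}=\sum_{t'\in D^{G\setminus F}}\Bigl(\prod_{j\in G\setminus F}\nu(t'_j)\Bigr)\psi_{G,(t,t')},$$
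so $Y_F\subset Y_G$. The union of the $Y_F$ is therefore dense in $Y$. This gives the bound on the density, as well as

$$\|a\|=\sup_{F,t}|\langle a,\psi_{F,t}\rangle|,\qquad a\in A. \tag{4.1}$$

In particular the canonical map $A_0\to A$ is isometric.

If $f\in R_G$ and $g\in A_0$, then $\psi_{G,t}(fg)=f(t)\psi_{G,t}(g)$. Since the $Y_G$ increase with $G$, it follows that $Y$ is an $A_0$-submodule of $A_0^*$. Now $A_0^{**}$ is a $w^*$-closed subalgebra of the commutative von Neumann algebra $\ell_\infty(D^I)^{**}$. Its $w^*$-closed subspace $Y^\perp$ is invariant under $A_0$, hence is an ideal. So $A$ is a commutative unital Banach algebra.

It remains to show that $\|a^2\|=1$ whenever $\|a\|=1$, since the Gelfand transform of $A$ is then isometric. Lift $a$ to an element $b\in A_0^{**}$ of norm 1, and let $\delta>0$. By (4.1), after multiplying by a unimodular scalar, we have $\psi(b)\ge1-\delta$ for some $\psi=\psi_{F,t}$. As a state of the function algebra $A_0^{**}$, the functional $\psi$ is represented by a probability measure $\mu$, and $\int|1-b|^2d\mu\le2\delta$. Since $b^2=2b-1+(1-b)^2$, we get $\|a^2\|\ge|\psi(b^2)|\ge1-4\delta$. $\quad\diamondsuit$

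Let $\sigma=\sigma(A,Y)$, and let $\sigma'$ be the $w^*$-topology defined by an arbitrary predual of $A$. As recalled in Section 3, the product is separately continuous for both. The following lemma lets us pass from one to the other.

**Lemma 4.3.** Let $(a_k)$ be a bounded sequence in $A$. Suppose that $b_m\to b$ for $\sigma$, and that $\lim_k\|a_kb_m\|=0$ for each $m$. Then $a_kb\to0$ for $\sigma'$.

**Proof.** If $a$ is a $\sigma'$-cluster point of $(a_k)$, then $ab_m=0$ for all $m$, and hence $ab=0$. The conclusion follows from the $\sigma'$-compactness of balls. $\quad\diamondsuit$

**Proof of Theorem 4.1.** We begin with (2). Suppose that there is a nonzero $\sigma'$-continuous homomorphism $\theta$ from $A$ into an $L_\infty$-space. After cutting down by a projection, we may assume that $\theta\colon A\to L_\infty(\Omega,P)$ is unital and that $P$ is a probability measure. Note that $\theta$ is automatically contractive.

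For $f\in R$ and $j\in I$, let $f^{(j)}\in A_0$ be the function $t\mapsto f(t_j)$. We regard a bounded holomorphic function $g$ on the open unit disc as the element $(n,z)\mapsto g(z)$ of $R$. Let $Z\in R$ be the function $(n,z)\mapsto z$, and put $\zeta_j=\theta(Z^{(j)})$.

We first show that

$$|\zeta_j|<1\quad\text{a.e.},\qquad j\in I. \tag{4.2}$$

Let $q_m\in R$ be equal to $Z^2$ on the first $m$ discs and to 0 on the others. Then $q_m\to Z^2$ boundedly and pointwise, and $\varphi(q_m)=0=\varphi(Z^2)$. So $q_m^{(j)}\to(Z^2)^{(j)}$ for $\sigma$. Moreover $(Z^2-q_k)q_m=0$ when $k\ge m$. By Lemma 4.3, $(Z^2q_k)^{(j)}\to(Z^4)^{(j)}$ for $\sigma'$. Hence $\zeta_j^2\,\theta(q_k^{(j)})\to\zeta_j^4$ in the $w^*$-topology.

On the other hand, $\|Z^Nq_k\|\le r_k^N\to0$ as $N\to\infty$. So each $\theta(q_k^{(j)})$ vanishes a.e. on the set $\{|\zeta_j|=1\}$. Therefore $\zeta_j^4$ vanishes a.e. on this set, which proves (4.2).

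Let $g$ be bounded and holomorphic on the unit disc. Write $g=p+z^N\tilde g$, where $p$ is the Taylor polynomial of degree less than $N$. Then $\|\tilde g\|_\infty\le(N+1)\|g\|_\infty$, so $|\theta(g^{(j)})-p(\zeta_j)|\le(N+1)\|g\|_\infty|\zeta_j|^N$. Letting $N\to\infty$ and using (4.2), we obtain

$$\theta(g^{(j)})=g\circ\zeta_j. \tag{4.3}$$

We apply this to the functions
$$g_s(z)=\exp\Bigl(-s\,\frac{1-z}{1+z}\Bigr),\qquad s\ge0 .$$
They satisfy $|g_s|=|g_1|^s$, with $|g_1|<1$ on the open disc, and

$$\varphi(g_s)=(1+s)e^{-s}\in[e^{-s^2/2},1]. \tag{4.4}$$

By (4.2), $\int|g_1\circ\zeta_j|\,dP<1$ for every $j$. Since $I$ is uncountable, there is $c<1$ such that this integral is at most $c$ for infinitely many $j$. Among these indices choose pairwise disjoint sets $F_1,F_2,\dots$ with $|F_k|=k^4$, and put
$$G_k=\prod_{j\in F_k}g_{1/k^4}^{(j)}\in{\rm Ball}(A_0).$$
By (4.3) and the inequality between the arithmetic and geometric means,

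$$\int|\theta(G_k)|\,dP\le\frac1{k^4}\sum_{j\in F_k}\int|g_1\circ\zeta_j|\,dP\le c,\qquad k\ge1. \tag{4.5}$$

We shall contradict (4.5) by showing that $G_k\to1$ for $\sigma'$. For $0\le l\le k$, (4.4) gives
$$\Phi(G_k^l)=\varphi(g_{l/k^4})^{k^4}\in[e^{-1/(2k^2)},1].$$
The element $U_k=((1+G_k)/2)^k$ is a convex combination of these powers $G_k^l$, so $\Phi(U_k)$ lies in the same interval. Let $b_m\in{\rm Ball}(A)$ be a $\sigma$-cluster point of the sequence $(U_mU_{m+1}\cdots U_n)_{n\ge m}$.

Fix $F$ and $t\in D^F$. If $m$ is large, then $F$ is disjoint from every $F_k$ with $k\ge m$. Since the $U_k$ depend on disjoint sets of coordinates, we then have
$$\langle b_m,\psi_{F,t}\rangle=\prod_{k\ge m}\Phi(U_k),$$
and this tends to 1 as $m\to\infty$. Thus $b_m\to1$ for $\sigma$.

Furthermore, for $k\ge m$, the $\sigma$-lower semicontinuity of the norm gives
$$\|(1-G_k)b_m\|\le\|(1-G_k)U_k\|\le\sup_{|z|\le1}|1-z|\Bigl|\frac{1+z}2\Bigr|^k,$$
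and the right hand side tends to 0 as $k\to\infty$. By Lemma 4.3, $G_k\to1$ for $\sigma'$. Hence $\int\theta(G_k)\,dP\to1$, contrary to (4.5). This proves (2).

By (2) and Corollary 3.4, $Y$ is not separable. So (1) follows from Lemma 4.2.

Finally, an algebraic isomorphism from $A$ onto a $w^*$-closed subalgebra of an $L_\infty$-space would preserve the spectral radius, and so would be isometric. It would then provide a predual of $A$ for which it is $w^*$-continuous. Thus (3) follows from (2). $\quad\diamondsuit$

**Remark 4.4.** The algebra $A$ is a function module over itself, and this action is normal. Suppose that $J\colon A\to M$ is a $w^*$-continuous linear map into an $L_\infty$-space which satisfies (1.1) for some homomorphism $\theta$, not assumed to be $w^*$-continuous. Let $\delta>0$ and let $e$ be the indicator function of $\{|J(1)|\ge\delta\}$. Then $a\mapsto e\theta(a)=eJ(a)/J(1)$ is a $w^*$-continuous homomorphism taking 1 to $e$, so $e=0$. Hence $J(1)=0$, and therefore $J=0$. Thus Theorem 3.1 fails without a separability assumption, even if only $J$ is required to be $w^*$-continuous.
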